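\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Bilinear forms with modular square roots]
{Bilinear forms with modular square roots: higher energies, duality and general moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate bilinear forms in Weyl sums for square roots modulo $q$. When both variables have length $q^{1/2}$, Dunn, Kerr, Shparlinski and Zaharescu save $q^{-1/16}$ for prime $q$, and the conjectured bound for the additive energy of modular square roots would save $q^{-1/8}$.

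We save $q^{-1/12}$ for every modulus $q$, with arbitrary intervals and weights. For powers of a fixed odd prime we prove the energy conjecture and obtain the full saving $q^{-1/8}$. For prime $q$ we obtain the full saving for a range of unequal lengths with product $q$, and the saving $q^{-3/34}$ for equal lengths under the Generalised Lindel\"of Hypothesis.

Along the way we extend the optimal bound for the additive energy of the modular inverses of $1,\ldots,H$ from Heath-Brown's range $H\le q^{1/3}$ to $H\le q^{6/17}$.
\end{abstract}

\keywords{modular square roots, Sali\'e sums, bilinear sums, additive energy, square sieve}
\subjclass[2020]{11L05, 11L07, 11B30, 11N36}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and description of our results}
A Sali\'e sum can be evaluated as a Weyl sum over modular square roots. Bilinear forms in such sums govern moments of $L$-functions of half-integral weight~\cite{DuZa} and the distribution of square roots of primes~\cite{DKSZ}.

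Let $q\ge 2$ be an integer and let $\gcd(ah,q)=1$. Let $\cI$ and $\cJ$ be sets of $M$ and $N$ consecutive integers, where $M,N\le q$. For complex weights $\balpha$ on $\cI$ and $\bbeta$ on $\cJ$ put
$$
W=\mathop{\sum_{m\in\cI}\sum_{n\in\cJ}}_{\gcd(mn,q)=1}\alpha_m\beta_n
\sum_{\substack{z \bmod q\\ z^2\equiv amn}}\e_q(hz),
\qquad \e_q(z)=\exp(2\pi i z/q).
$$
Trivial estimation and orthogonality give
\begin{equation}\label{eq:triv}
|W|\le \|\balpha\|_2\|\bbeta\|_2\min\{(MN)^{1/2},q^{1/2}\}\,q^{o(1)} .
\end{equation}
The two bounds meet when $MN=q$, and in particular in the \emph{P\'olya--Vinogradov range} $M=N=q^{1/2}$. We measure all savings against~\eqref{eq:triv}, ignoring factors $q^{o(1)}$.

For prime $q$, $\cI=[M,2M)$ and $\cJ=[N,2N)$, the sum $W$ is estimated by Dunn, Kerr, Shparlinski and Zaharescu~\cite[Theorem~1.7]{DKSZ}. Kerr, Shkredov, Shparlinski and Zaharescu~\cite[Corollary~2.1]{KSSZ} sharpen this, for weights bounded by $1$, to
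\begin{equation}\label{eq:KSSZ}
|W|\le q^{1/8+o(1)}(MN)^{3/4}\left(\frac{M^{3/16}}{q^{1/16}}+1\right)\left(\frac{N^{3/16}}{q^{1/16}}+1\right).
\end{equation}
Both results save $q^{-1/16}$ in the P\'olya--Vinogradov range, and we know of no better saving in the literature.

These proofs rest on additive energy. By a \emph{root set of length $N$} modulo $q$, where $1\le N\le q$, we mean a set
\begin{equation}\label{eq:root}
\cA=\{x\in\Z_q^*:~jx^2\equiv m \pmod q\ \text{for some}\ m\in\cI\},
\end{equation}
where $\Z_q=\Z/q\Z$, $j\in\Z_q^*$, and $\cI$ consists of at most $N$ consecutive integers. Write
$$
r_{\cA}(\lambda)=\#\{(x,y)\in\cA^2:~x-y=\lambda\},\qquad
E_k(\cA)=\sum_{\lambda\in\Z_q}r_{\cA}(\lambda)^k .
$$
The expected bound is
\begin{equation}\label{eq:conj}
E_2(\cA)\le (N^4/q+N^2)\,q^{o(1)} .
\end{equation}
For initial intervals it is proved in~\cite{SSZ} for almost all primes. It is conjectured in~\cite{KSSZ} for all primes and in~\cite{Bai} for all moduli. It would give
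\begin{equation}\label{eq:target}
|W|\le \|\balpha\|_2\|\bbeta\|_2\,q^{1/8+o(1)}(MN)^{1/4}
\end{equation}
for $M,N\le q^{1/2}$, and so the saving $q^{-1/8}$.

We improve the saving $q^{-1/16}$ while removing the assumption that $q$ is prime, and we reach~\eqref{eq:target} in two settings. We do not prove~\eqref{eq:conj} or~\eqref{eq:target} for prime $q$ and $M=N=q^{1/2}$.

\subsection{Bilinear forms}
Our first result has no restriction on the modulus or on the position of the intervals.

\begin{theorem}\label{thm:all}
For every integer $q\ge 2$ we have
$$
|W|\le \|\balpha\|_2\|\bbeta\|_2\,q^{1/6+o(1)}(MN)^{1/4}
\left(\frac{M^{1/4}}{q^{1/6}}+1\right)\left(\frac{N^{1/4}}{q^{1/6}}+1\right).
$$
\end{theorem}

This saves $q^{-1/12}$ in the P\'olya--Vinogradov range. For $q^{1/3}\le M,N\le q^{2/3}$ it improves~\eqref{eq:KSSZ} as soon as $MN>q^{8/9}$. In the analogous problem for Kloosterman sums, Blomer and Pascadi~\cite{BP} save $q^{-1/32}$ for all moduli, and Pascadi~\cite{Pas} saves $q^{-1/12}$ for products of two primes of the same size.

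For prime moduli and one long variable we can do better. Put
$$
\Theta(L)=1+\min\left\{qL^{-3/2},\ q^{11/6}L^{-17/6}\right\}.
$$

\begin{theorem}\label{thm:long}
Let $q$ be an odd prime, $N\le q/2$ and $\cJ\subseteq[1,2N]$. Then
$$
|W|\le \|\balpha\|_2\|\bbeta\|_2\,q^{o(1)}\left(M^{1/2}+q^{1/8}(MN)^{1/4}\,\Theta(M)^{1/8}
\left(\frac{N^{3/16}}{q^{1/16}}+1\right)\right).
$$
\end{theorem}

Thus~\eqref{eq:target} holds when $N\le q^{1/3}$ and $q^{11/17}\le M\le q^{1/2}N$. In particular, we save $q^{-1/8}$ when $MN=q$ and $q^{1/4}\le N\le q^{1/3}$. At $(M,N)=(q^{2/3},q^{1/3})$ the bound~\eqref{eq:KSSZ} saves only $q^{-1/16}$.

We next pass the exponent $1/12$ for prime moduli and equal lengths, given enough cancellation in short character sums. Put
\begin{equation}\label{eq:Xi}
D=\lceil q^{5/34}\rceil,\qquad
\Xi=1+\frac1D\max_{\chi}\Bigl|\sum_{D\le d<2D}\chi(d)\Bigr|^2,
\end{equation}
where $\chi$ runs over the non-principal characters modulo $q$. By Perron's formula, the Generalised Lindel\"of Hypothesis for Dirichlet $L$-functions implies $\Xi\le q^{o(1)}$.

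\begin{theorem}\label{thm:GLH}
Let $q$ be an odd prime and $\cI,\cJ\subseteq[1,2q^{1/2}]$. Then
$$
|W|\le \|\balpha\|_2\|\bbeta\|_2\,\Xi^{1/4}q^{1/2-3/34+o(1)} .
$$
In particular, the saving is $q^{-3/34}$ under the Generalised Lindel\"of Hypothesis.
\end{theorem}

Finally, \eqref{eq:target} holds unconditionally for high prime powers.

\begin{theorem}\label{thm:power}
Let $q$ be a power of an odd prime $p$ and let $M,N\le q^{1/2}$. Then, uniformly in $p$,
$$
|W|\le \|\balpha\|_2\|\bbeta\|_2\,p^{1/4}q^{1/8+o(1)}(MN)^{1/4} .
$$
\end{theorem}

\subsection{Additive energy}
Let $J_q(H)$ be the number of solutions to
$$
\overline{x}_1+\overline{x}_2\equiv\overline{x}_3+\overline{x}_4\pmod q,
\qquad 1\le x_i\le H,\quad \gcd(x_i,q)=1,
$$
where the bar denotes the inverse modulo $q$. For prime $q$ and $H<q$, Heath-Brown~\cite{HB1} has shown that
\begin{equation}\label{eq:HB}
J_q(H)\le \left(H^2+H^{7/2}q^{-1/2}\right)q^{o(1)},
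\end{equation}
which is optimal for $H\le q^{1/3}$. The following bound is optimal for $H\le q^{6/17}$ and improves~\eqref{eq:HB} for $q^{1/3}<H<q^{3/8}$.

\begin{theorem}\label{thm:inv}
For every integer $q\ge2$ and every $H\ge1$ we have
$$
J_q(H)\le \left(H^2+H^{29/6}q^{-1}\right)H^{o(1)}.
$$
\end{theorem}

For square roots we obtain the following.

\begin{theorem}\label{thm:energy}
Let $\cA$ be a root set~\eqref{eq:root} of length $N$ modulo $q$.
\begin{itemize}
\item[(i)] If $q$ is an odd prime, then $E_2(\cA)\le (N^4/q+N^2\Theta(N))q^{o(1)}$. In particular, \eqref{eq:conj} holds for $N\ge q^{4/7}$.
\item[(ii)] If $q$ is an odd prime and $\cI\subseteq[1,2q^{1/2}]$, then $E_2(\cA)\le \Xi\, q^{39/34+o(1)}$.
\item[(iii)] If $q$ is a power of an odd prime $p$, then $E_2(\cA)\ll N^4/q+pN^{2+o(1)}$.
\end{itemize}
\end{theorem}

For comparison, the bounds of~\cite{DKSZ,KSSZ} give~\eqref{eq:conj} for $N\le q^{1/3}$ and $N\ge q^{2/3}$, and they give $q^{5/4+o(1)}$ at $N=q^{1/2}$.

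\section{High level sketch of the methods}

The sum $W$ is controlled by the norm of the submatrix of the Fourier matrix whose rows and columns are indexed by two root sets. The fourth moment of its singular values leads to $E_2$. For Theorem~\ref{thm:all} we use the sixth moment, which leads to the third energy $E_3$ of Schoen and Shkredov~\cite{SS}. The gain comes from the fact that Weyl's inequality, which is wasteful for $E_2$, gives the optimal bound for $E_3$. Sixth moments of singular values have been used in other settings by Guth and Maynard~\cite{GM} and by Pascadi~\cite{Pas}.

Poisson summation turns square roots of an interval of length $L$ into inverses of an interval of length $q/L$. Long variables therefore lead to $J_q(H)$ with small $H$, and this gives Theorem~\ref{thm:long}. To estimate $J_q(H)$ we lift the congruence to a cubic equation and apply the square sieve of Heath-Brown~\cite{HB2}. The resulting exponent matches that of Hooley~\cite{Hoo} for sums of four cubes.

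For Theorem~\ref{thm:GLH} we observe that $[1,N]$ lies in $\overline d\cdot[1,2DN]$ modulo $q$ for every $d<2D$. The dual sums of these majorants are dilates of a single short sum, to which Theorem~\ref{thm:inv} applies. Multiplicative characters measure how independent the dilates are. With~\eqref{eq:HB} in place of Theorem~\ref{thm:inv}, this argument would only recover the exponent $1/12$.

Theorem~\ref{thm:power} is a $p$-adic version of an iteration of Robert and Sargos~\cite{RS}. Passing to a divisor of $q$ can only increase the energy, and it shortens the dual sum.

\section{Preliminaries}

\subsection{Notation}
We write $U\ll V$ or $U=O(V)$ if $|U|\le CV$ for a constant $C$, which is absolute unless a parameter $\varepsilon$ is present. A factor $V^{o(1)}$ in an upper bound stands for $O(V^{\varepsilon})$ for every fixed $\varepsilon>0$. We write $d\sim D$ for $D\le d<2D$, and $\tau$ for the divisor function. For $f:\Z_q\to\mathbb{C}$ put $\widehat f(\lambda)=\sum_x f(x)\e_q(\lambda x)$.

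\subsection{Smooth majorants and Gauss sums}
Fix a Schwartz function $\Phi\ge0$ with $\Phi\ge1$ on $[-1,1]$, whose Fourier transform $\widehat\Phi$ is supported in $[-1/8,1/8]$. For $L>0$, real $m_0$ and integers $c\ge1$ and $v$, Poisson summation gives
\begin{equation}\label{eq:Poisson}
\sum_{m\equiv v \bmod c}\Phi\left(\frac{m-m_0}{L}\right)
=\frac Lc\sum_{|k|\le c/(8L)}\gamma_k\,\e_c(kv),
\end{equation}
where $\gamma_k=\widehat\Phi(kL/c)\e_c(-km_0)\ll1$.

For odd $c$ and $\gcd(k,c)=1$ we have, with $\varepsilon_c\in\{1,i\}$ depending only on $c$,
\begin{equation}\label{eq:Gauss}
\sum_{x\in\Z_c}\e_c(kx^2+\ell x)=\varepsilon_c\left(\frac kc\right)c^{1/2}\e_c(-\overline{4k}\ell^2),
\end{equation}
see~\cite[Chapter~3]{IK}.

\subsection{Reduction to Fourier submatrices}
For $\cA,\cB\subseteq\Z_q$ let $V(\cA,\cB)$ be the operator norm of the matrix $F=(\e_q(xy))_{x\in\cA,\,y\in\cB}$. Let $\nu\le q^{o(1)}$ be the number of square roots of $1$ in $\Z_q$. A root set of length $N$ has at most $\nu N$ elements.

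\begin{lemma}\label{lem:red}
We have $|W|\le\|\balpha\|_2\|\bbeta\|_2\max V(\cA,\cB)$, where $\cA$ and $\cB$ run over the root sets attached to $\cI$ and $\cJ$, respectively.
\end{lemma}

\begin{proof}
View the weights as functions on $\Z_q$. Let $j$ run over representatives of $\Z_q^*$ modulo squares, and put $j'=\overline{ajh^2}$. If $m=jx^2$ and $n$ are units, then $amn$ is a square if and only if $n=j'y^2$ for some $y$. In that case the $\nu^2$ choices of $(x,y)$ give each square root $z=\overline hxy$ of $amn$ exactly $\nu$ times. Hence
$$
W=\frac1\nu\sum_j\sum_{x,y\in\Z_q^*}\alpha_{jx^2}\beta_{j'y^2}\e_q(xy).
$$
We have $\sum_j\sum_x|\alpha_{jx^2}|^2\le\nu\|\balpha\|_2^2$, and likewise for $\bbeta$. The Cauchy--Schwarz inequality in $j$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:trace}
For any $\cA,\cB\subseteq\Z_q$ we have
$$
V(\cA,\cB)^8\le qE_2(\cA)E_2(\cB)
\qquad\text{and}\qquad
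V(\cA,\cB)^{12}\le q^2E_3(\cA)E_3(\cB).
$$
\end{lemma}

\begin{proof}
The Fourier matrix of $\Z_q^k$ has norm $q^{k/2}$. Therefore
$$
V(\cA,\cB)^4\le\Tr\bigl((FF^*)^2\bigr)=\sum_{\lambda,\mu}r_{\cA}(\lambda)r_{\cB}(\mu)\e_q(\lambda\mu)
\le \bigl(qE_2(\cA)E_2(\cB)\bigr)^{1/2}.
$$
Similarly, $V(\cA,\cB)^6$ is at most
\begin{align*}
\Tr\bigl((FF^*)^3\bigr)&=\sum_{x_i\in\cA,\ y_i\in\cB}\e_q\bigl((x_1-x_2)y_1+(x_2-x_3)y_2+(x_3-x_1)y_3\bigr)\\
&=\sum_{u,v\in\Z_q^2}R(u)R'(v)\e_q(u\cdot v)\le q\|R\|_2\|R'\|_2 .
\end{align*}
Here $R(u)$ counts the triples in $\cA^3$ with $(x_1-x_2,x_2-x_3)=u$, and $R'(v)$ counts the triples in $\cB^3$ with $(y_1-y_3,y_2-y_3)=v$. Under either map, two triples have the same image if and only if they differ by some $(\lambda,\lambda,\lambda)$. Thus $\|R\|_2^2=E_3(\cA)$ and $\|R'\|_2^2=E_3(\cB)$.
\end{proof}

\section{The third energy: Proof of Theorem~\ref{thm:all}}

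\subsection{Points on a modular parabola}
We start with a standard consequence of Weyl differencing. For prime moduli an estimate of this kind is also used in~\cite{DKSZ}.

\begin{lemma}\label{lem:Weyl}
Let $\gcd(u,c)=1$, $1\le X\le c$ and $L\ge1$. The number of pairs of integers $(n,m)$ with $|n|\le X$, $|m-m_0|\le L$ and $un^2\equiv m\pmod c$ is
$$
\ll XL/c+(X+L)^{1/2}c^{o(1)}.
$$
\end{lemma}

\begin{proof}
Put $H=c/(8L)$ and $\vartheta(k)=\sum_{|n|\le X}\e_c(kun^2)$. By~\eqref{eq:Poisson} the number of pairs is
$$
\ll \frac{XL}{c}+\frac1H\sum_{1\le k\le H}|\vartheta(k)|.
$$
We may assume that $H\ge1$. Let $\|\cdot\|$ denote the distance to the nearest integer. Differencing gives
$$
|\vartheta(k)|^2\ll X+\sum_{1\le\ell\le2X}\min\{X,\|2k\ell u/c\|^{-1}\}.
$$
We sum over $k$, collect the terms with the same value of $2k\ell\le4HX$, and split these values into blocks of length $c$. Since $X\le c$, this yields
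$$
\sum_{1\le k\le H}|\vartheta(k)|^2\ll HX+c^{o(1)}(HX/c+1)(X+c\log 2c)\le (HX+c)c^{o(1)}.
$$
The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Concluding the proof}
Theorem~\ref{thm:all} follows at once from Lemma~\ref{lem:red}, the second bound of Lemma~\ref{lem:trace}, and the next estimate.

\begin{lemma}\label{lem:E3}
A root set $\cA$ of length $N$ satisfies $E_3(\cA)\le (N^3+N^6/q^2)q^{o(1)}$.
\end{lemma}

\begin{proof}
Fix $\lambda$. Put $g=\gcd(\lambda,q)$, $c=q/g$ and $\lambda=g\lambda_0$, so that $\gcd(\lambda_0,c)=1$. Suppose that $x-y=\lambda$, $jx^2\equiv m_1$ and $jy^2\equiv m_2 \pmod q$, with $m_1,m_2\in\cI$. Then $m_1-m_2\equiv j\lambda(x+y)\pmod q$. Hence $m_1-m_2=gn$, where $|n|\le N/g$ and $n\equiv j\lambda_0(x+y)\pmod c$. It follows that
$$
m:=2(m_1+m_2)-j\lambda^2\equiv j(x+y)^2\equiv \overline{j\lambda_0^2}\,n^2\pmod c .
$$
The pair $(n,m)$ determines $m_1$, and so leaves at most $\nu$ choices for $(x,y)$. Lemma~\ref{lem:Weyl} with $X=\max\{1,N/g\}\le c$ and $L=2N$ gives
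$$
r_{\cA}(\lambda)\le (B+N/c)q^{o(1)},\qquad\text{where}\quad B=N^2/q+N^{1/2}.
$$
Since $\sum_\lambda r_{\cA}(\lambda)\le\nu^2N^2$, the values of $\lambda$ with $N/c\le B$ contribute at most $B^2N^2q^{o(1)}$ to $E_3(\cA)$. Each $c\mid q$ arises from at most $c$ values of $\lambda$, so the remaining values contribute at most $q^{o(1)}\sum_{c\mid q}c(N/c)^3\le N^3q^{o(1)}$.
\end{proof}

\section{Sums of four inverses: Proof of Theorem~\ref{thm:inv}}

\subsection{Preliminary transformations}
We may assume that $H$ is large. Let $R(K)$ be the number of integer solutions to
\begin{equation}\label{eq:cubic}
x_1x_2(x_3+x_4)+x_3x_4(x_1+x_2)=K,\qquad 1\le|x_i|\le H.
\end{equation}
Changing the signs of $x_3,x_4$ and clearing denominators, we see that
$$
J_q(H)\le\sum_{|K|\le4H^3,\ q\mid K}R(K).
$$
Put $s=x_1+x_2$ and $t=x_3+x_4$. If $K=0$, then either $s=t=0$, or $t\ne0$ and
$$
(tx_1+x_3x_4)(tx_2+x_3x_4)=(x_3x_4)^2.
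$$
The divisor bound therefore gives $R(0)\le H^{2+o(1)}$. There are at most $8H^3/q$ other values of $K$, so it suffices to prove the following.

\begin{prop}\label{prop:cubic}
For $0<|K|\le4H^3$ we have $R(K)\le H^{11/6+o(1)}$.
\end{prop}

As $K\ne0$, the numbers $s$ and $t$ do not both vanish. By symmetry, and by replacing $K$ with $-K$ if necessary, it is enough to count the solutions with $1\le s\le L$, where $L=2H$. Let $R_s$ be the number of solutions with a given $s$. Writing $x=x_1$, we obtain from~\eqref{eq:cubic} that $x_3x_4=(K+tx^2)/s-tx$. Hence
\begin{equation}\label{eq:curve}
tx^2+K\equiv0\pmod s,
\end{equation}
and
$$
f(x,t):=t^2+4tx-4(K+tx^2)/s=(x_3-x_4)^2
$$
is a square. The triple $(s,x,t)$ determines the solution up to the order of $x_3$ and $x_4$.

\subsection{Complete sums}
Let $T_s(a,b)=\sum\e_s(ax+bt)$, where the sum is over the solutions $(x,t)\in\Z_s^2$ to~\eqref{eq:curve}. Write $s=s_0s_1$, where $s_1$ is the product of the primes which divide $s$ exactly once and do not divide $K$. Put $\kappa(s)=(s_0\gcd(s_0,K))^{1/2}$.

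\begin{lemma}\label{lem:T}
For $s\le L$ we have
$$
T_s(0,0)\le s\kappa(s)H^{o(1)}\qquad\text{and}\qquad
|T_s(a,b)|\le s^{1/2}\gcd(a,b,s)^{1/2}\kappa(s)H^{o(1)}.
$$
Moreover, $\sum_{s\le L}\kappa(s)/s\le H^{o(1)}$.
\end{lemma}

\begin{proof}
Consider~\eqref{eq:curve} modulo $s_0$. If $g=\gcd(x^2,s_0)$, there are $g$ values of $t$ when $g\mid K$, and none otherwise. At most $s_0g^{-1/2}$ residues $x$ satisfy $g\mid x^2$. So there are at most $\tau(s_0)s_0\gcd(s_0,K)^{1/2}$ solutions.

Modulo a prime $p\mid s_1$ there are $p-1$ solutions, and the Weil bound gives
$$
|T_p(a,b)|=\Bigl|\sum_{x\in\F_p^*}\e_p(ax-bK\overline x^2)\Bigr|\le3p^{1/2}\gcd(a,b,p)^{1/2}.
$$
The first two claims follow from the Chinese Remainder Theorem, with the trivial estimate modulo $s_0$.

For the last claim, the sum of $1/s_1$ is $O(\log L)$. For any $\varepsilon>0$ the sum over the possible values of $s_0$ satisfies
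$$
\sum_{s_0\le L}\frac{\gcd(s_0,K)^{1/2}}{s_0^{1/2}}
\le L^\varepsilon\prod_{p\mid K}\frac1{1-p^{-\varepsilon}}\prod_{p\nmid K}\Bigl(1+\sum_{i\ge2}p^{-i(1/2+\varepsilon)}\Bigr)
\ll (L|K|)^\varepsilon,
$$
as required.
\end{proof}

\subsection{The square sieve}
Let $Q=H^{1/6}$ and let $\cP$ be the set of primes $p\sim Q$ with $p\nmid s$. Then $\#\cP\gg Q/\log Q$. For $p\in\cP$ the polynomial $f$ can be reduced modulo $p$. Put $\xi_p(x,t)=1$ if $f(x,t)$ is a square in $\F_p$, possibly zero, and $\xi_p(x,t)=-1$ otherwise.

Modulo $p$ the polynomial $f$ is monic and quadratic in $t$, and its discriminant $16((x-\overline sx^2)^2+\overline sK)$ vanishes for at most four values of $x$. For every other $x$ the Legendre symbols of $f(x,t)$ sum to $-1$ over $t$, and $f$ has at most two zeros. Therefore
\begin{equation}\label{eq:mean}
\sum_{x,t\in\F_p}\xi_p(x,t)\ll p.
\end{equation}

Every solution counted by $R_s$ has $\xi_p(x,t)=1$ for all $p\in\cP$. Inserting the square of the average of the $\xi_p$, we get
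\begin{equation}\label{eq:sieve}
R_s\le\frac2{(\#\cP)^2}\sum_{p,p'\in\cP}\Sigma(p,p'),
\end{equation}
where
$$
\Sigma(p,p')=\sum_{\substack{x,t\in\Z\\ s\mid tx^2+K}}\Phi(x/L)\Phi(t/L)\xi_p(x,t)\xi_{p'}(x,t).
$$
If $p=p'$, we use $\xi_p^2=1$ and apply~\eqref{eq:Poisson} modulo $s$ in both variables. As $s\le L$, only the zero frequency occurs, and
\begin{equation}\label{eq:diag}
\Sigma(p,p)\ll L^2s^{-2}T_s(0,0)\le H^{2+o(1)}\kappa(s)/s.
\end{equation}

Now let $p\ne p'$. Put $m=pp'$ and $Y=sm/(8L)\le m/8$, and define
$$
C(a,b)=\sum_{x,t\in\Z_m}\xi_p(x,t)\xi_{p'}(x,t)\e_m(ax+bt).
$$
By~\eqref{eq:Poisson} modulo $sm$ and the Chinese Remainder Theorem,
$$
\Sigma(p,p')\ll\frac{L^2}{s^2m^2}\sum_{|a|,|b|\le Y}|T_s(a\overline m,b\overline m)|\,|C(a\overline s,b\overline s)|.
$$
By~\eqref{eq:mean} we have $C(0,0)\ll m$. For the other frequencies we use the Cauchy--Schwarz inequality. They are distinct modulo $m$, so Parseval's identity gives $\sum|C|^2\le m^4$. Also
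$$
\sum_{\substack{|a|,|b|\le Y\\(a,b)\ne(0,0)}}\gcd(a,b,s)\le\sum_{g\mid s}8g(Y/g)^2\le8\tau(s)Y^2.
$$
Using Lemma~\ref{lem:T} and $s\le L$, we arrive at
\begin{equation}\label{eq:off}
|\Sigma(p,p')|\le H^{o(1)}\frac{L^2\kappa(s)}{s^2m^2}\left(sm+s^{1/2}Ym^2\right)
\le H^{o(1)}\left(\frac{H^2}{Q^2}+H^{3/2}Q^2\right)\frac{\kappa(s)}s .
\end{equation}
Substituting~\eqref{eq:diag} and~\eqref{eq:off} in~\eqref{eq:sieve} gives
$$
R_s\le H^{o(1)}\left(H^2/Q+H^{3/2}Q^2\right)\kappa(s)/s\le H^{11/6+o(1)}\kappa(s)/s.
$$
We sum over $s$ by Lemma~\ref{lem:T}. This proves Proposition~\ref{prop:cubic} and Theorem~\ref{thm:inv}.

\section{Prime moduli: Proofs of Theorems~\ref{thm:long} and~\ref{thm:GLH}}

\subsection{From square roots to inverses}
In this section $q$ is a large prime. For $1\le L\le q$, $j\in\F_q^*$ and real $m_0$, define
\begin{equation}\label{eq:w}
w(x)=\sum_{m\equiv jx^2 \bmod q}\Phi\left(\frac{m-m_0}L\right),\qquad x\in\F_q.
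\end{equation}
Put $H=q/(8L)$. By~\eqref{eq:Poisson} we have $w=w_*+w_0$, where
$$
w_*=\widehat\Phi(0)\frac Lq,\qquad w_0(x)=\frac Lq\sum_{0<|k|\le H}\gamma_k\e_q(kjx^2).
$$
By~\eqref{eq:Gauss},
\begin{equation}\label{eq:dual}
|\widehat{w_0}(\lambda)|^2=\frac{L^2}q\,G(-\overline{4j}\lambda^2),\qquad
G(\mu)=\Bigl|\sum_{0<|k|\le H}\gamma_k\left(\frac kq\right)\e_q(\mu\overline k)\Bigr|^2 .
\end{equation}
Note that $G$ does not depend on $j$. Separating positive and negative $k$ and using orthogonality, we get
\begin{equation}\label{eq:Gmom}
\sum_{\mu\in\F_q}G(\mu)\ll qH,\qquad \sum_{\mu\in\F_q}G(\mu)^2\ll qJ_q(H).
\end{equation}
Hence~\eqref{eq:HB} and Theorem~\ref{thm:inv} imply
\begin{equation}\label{eq:w4}
\sum_{\lambda\in\F_q}|\widehat{w_0}(\lambda)|^4\ll L^4q^{-1}J_q(H)\le q^{1+o(1)}L^2\Theta(L).
\end{equation}

For suitable $j$ and $m_0$, the function $w$ majorises the indicator function of any given root set $\cA$ of length $L$. Then
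$$
E_2(\cA)\le\frac1q\sum_\lambda|\widehat w(\lambda)|^4\ll q^3w_*^4+\frac1q\sum_\lambda|\widehat{w_0}(\lambda)|^4,
$$
and~\eqref{eq:w4} proves Theorem~\ref{thm:energy}(i).

\subsection{One long variable: Proof of Theorem~\ref{thm:long}}
Let $\cA$ and $\cB$ be as in Lemma~\ref{lem:red}, and choose $w$ with $L=M$ majorising the indicator function of $\cA$. For any $(b_y)_{y\in\cB}$ with $\sum|b_y|^2=1$, two applications of the Cauchy--Schwarz inequality give
\begin{align*}
\sum_{x\in\cA}\Bigl|\sum_{y\in\cB}b_y\e_q(xy)\Bigr|^2
&\le qw_*+\sum_{y,y'\in\cB}b_y\overline{b_{y'}}\,\widehat{w_0}(y-y')\\
&\ll M+\Bigl(\sum_\lambda r_{\cB}(\lambda)|\widehat{w_0}(\lambda)|^2\Bigr)^{1/2}
\le M+\Bigl(E_2(\cB)\sum_\lambda|\widehat{w_0}(\lambda)|^4\Bigr)^{1/4}.
\end{align*}
Since $\cJ\subseteq[1,2N]$, we have $E_2(\cB)\le(N^{3/2}q^{-1/2}+1)N^{2+o(1)}$ by~\cite[Theorem~1.1]{KSSZ}. Together with~\eqref{eq:w4} and Lemma~\ref{lem:red}, this proves the theorem.

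\subsection{Averaging over dilates: Proof of Theorem~\ref{thm:GLH}}
It suffices to prove Theorem~\ref{thm:energy}(ii). Indeed, Lemma~\ref{lem:trace} then gives $V(\cA,\cB)^8\le\Xi^2q^{56/17+o(1)}$, and $7/17=1/2-3/34$.

Let $\cA$ be given by~\eqref{eq:root} with $\cI\subseteq[1,2q^{1/2}]$. With $D$ as in~\eqref{eq:Xi}, take $L=4Dq^{1/2}$ and $m_0=0$. Then $H\le q^{6/17}$, so $J_q(H)\le H^{2+o(1)}$ by Theorem~\ref{thm:inv}.

For $d\sim D$ let $w^{(d)}$ be the function~\eqref{eq:w} with $dj$ in place of $j$. Since $dm\le L$ for all $m\in\cI$, each $w^{(d)}$ majorises the indicator function $\mathbf 1_{\cA}$. Hence
$$
\mathbf 1_{\cA}\le w_*+u,\qquad\text{where}\quad u=\frac1D\sum_{d\sim D}w^{(d)}_0 .
$$
Put $U=q^{-1}\sum_\lambda|\widehat u(\lambda)|^4$. We use the majorant for only one of the four variables. By Fourier inversion and the H\"older inequality,
$$
E_2(\cA)=\sum_{x_1,x_2,x_3\in\cA}\mathbf 1_{\cA}(x_1+x_2-x_3)\le w_*(\#\cA)^3+E_2(\cA)^{3/4}U^{1/4}.
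$$
Consequently
\begin{equation}\label{eq:EU}
E_2(\cA)\ll qD+U.
\end{equation}

We first estimate the mean square of $u$. Collecting the terms with $dk=\ell$, we have
$$
u(x)=\frac{4}{q^{1/2}}\sum_{0<|\ell|\le q^{1/2}}\delta_\ell\,\e_q(\ell jx^2),\qquad \delta_\ell\ll\tau(|\ell|).
$$
The map $x\mapsto jx^2$ is at most two-to-one, so
\begin{equation}\label{eq:u2}
\frac1q\sum_\lambda|\widehat u(\lambda)|^2=\sum_x|u(x)|^2\ll\sum_\ell|\delta_\ell|^2\le q^{1/2+o(1)}.
\end{equation}

Next, \eqref{eq:dual} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:upoint}
|\widehat u(\lambda)|^2\le\frac{L^2}{q}\cdot\frac1D\sum_{d\sim D}G(\overline d\mu),\qquad \mu=-\overline{4j}\lambda^2.
\end{equation}
In particular $|\widehat u(0)|^2\ll L^2H^2/q\ll q$, so $\lambda=0$ contributes $O(q)$ to $U$. For $\mu\ne0$ write
$$
\frac1D\sum_{d\sim D}G(\overline d\mu)=G_*+g(\mu),
$$
where $G_*\ll H$ is the mean value of $G$ on $\F_q^*$. Expand $G$ in the characters of $\F_q^*$. Averaging over $d$ multiplies the coefficient of each non-principal character by a number of absolute value at most $(\Xi/D)^{1/2}$. By Parseval's identity and~\eqref{eq:Gmom},
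\begin{equation}\label{eq:g}
\sum_{\mu\ne0}g(\mu)^2\le\frac\Xi D\sum_{\mu\ne0}G(\mu)^2\le\frac\Xi D\,q^{1+o(1)}H^2.
\end{equation}

If real numbers satisfy $0\le y\le A+B$, then $y^2\le Ay+By\le Ay+(y^2+B^2)/2$, and so $y^2\le2Ay+B^2$. We apply this to~\eqref{eq:upoint} with $A=L^2G_*/q\ll L$ and $B=L^2g(\mu)/q$. Summing over $\lambda\ne0$ and using~\eqref{eq:u2} and~\eqref{eq:g}, we obtain
$$
U\le q^{o(1)}\left(q+Lq^{1/2}+\frac{\Xi L^4H^2}{Dq^2}\right)\le \Xi Dq^{1+o(1)}.
$$
Now~\eqref{eq:EU} gives $E_2(\cA)\le\Xi\, q^{39/34+o(1)}$, as required.

\section{Prime power moduli: Proof of Theorem~\ref{thm:power}}

\subsection{Preparations}
By Lemmas~\ref{lem:red} and~\ref{lem:trace} it suffices to prove Theorem~\ref{thm:energy}(iii). All moduli in this section are powers of $p$, and the implied constants do not depend on $p$.

For $q\ge p$ and real $N\in[1,q]$, let $Z_q(N)$ be the maximum of $J_q(N)$ and of the energies $E_2$ of all root sets of length $N$ modulo $q$. Reduction modulo a divisor $q'\ge\max\{N,p\}$ of $q$ is injective on each such root set. Thus
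\begin{equation}\label{eq:mono}
Z_q(N)\ll N^3\qquad\text{and}\qquad Z_q(N)\le Z_{q'}(N).
\end{equation}
For $N\ge1$ define
$$
\Delta(N)=\sup\{Z_q(H)/H^2:~1\le H\le N,\ q\ge \max\{H^2,p\}\},
$$
and put $\Delta(N)=0$ for $N<1$.

\subsection{Duality}

\begin{lemma}\label{lem:dualp}
If $p<N\le q\le N^2$, then $Z_q(N)\ll N^4/q+N^2\Delta(q/N)$.
\end{lemma}

\begin{proof}
Let $\varphi(x)=jx^2$ for a root set, and $\varphi(x)=\overline x$ for $J_q(N)$. Put
$$
w(x)=\sum_{m\equiv\varphi(x) \bmod q}\Phi\left(\frac{m-m_0}N\right)
$$
for $x\in\Z_q^*$, and $w(x)=0$ otherwise. For suitable $m_0$ the energy in question is at most $q^{-1}\sum_\lambda|\widehat w(\lambda)|^4$. Clearly $\widehat w(0)\ll N$.

For $\lambda\ne0$ write $\lambda/q=\ell/c$ in lowest terms. By Hensel's lemma, reduction modulo $c$ is a bijection between the solutions to $\varphi(x)=m$ in $\Z_q^*$ and in $\Z_c^*$. Hence~\eqref{eq:Poisson} gives
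$$
\widehat w(\lambda)=\frac Nc\sum_{|k|\le c/(8N)}\gamma_kS(k,\ell),\qquad
S(k,\ell)=\sum_{x\in\Z_c^*}\e_c(k\varphi(x)+\ell x).
$$
If $c=p$, then only $k=0$ occurs and $\widehat w(\lambda)\ll N/p$. These $\lambda$, together with $\lambda=0$, contribute $O(N^4/q)$ to the energy.

Let $c\ge p^2$. If $p\mid k$, the substitution $x\mapsto x+c/p$ multiplies $S(k,\ell)$ by $\e_p(\ell)\ne1$, so the sum vanishes. We may therefore assume that $p\nmid k$ and $c\ge8N$. We claim that
\begin{equation}\label{eq:level}
\sum_{\ell\in\Z_c^*}|\widehat w(\ell q/c)|^4\ll N^4c^{-1}Z_c(c/N).
\end{equation}

Suppose that $\varphi(x)=jx^2$. The same substitution shows that the missing terms with $p\mid x$ sum to zero, so $S(k,\ell)$ is a complete Gauss sum. By~\eqref{eq:Gauss},
$$
|\widehat w(\ell q/c)|=\frac N{c^{1/2}}\Bigl|\sum_{|k|\le c/(8N),\ p\nmid k}\gamma_k\left(\frac kc\right)\e_c(\mu\overline k)\Bigr|,\qquad \mu=-\overline{4j}\ell^2.
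$$
Each $\mu$ arises from at most two units $\ell$. Summing over all $\mu\in\Z_c$, we bound the left side of~\eqref{eq:level} by $O(N^4c^{-1}J_c(c/N))$.

Suppose that $\varphi(x)=\overline x$. Sali\'e's evaluation of Kloosterman sums to prime power moduli, see~\cite[Section~12.3]{IK}, states that
$$
S(k,\ell)=\varepsilon_cc^{1/2}\sum_{y^2\equiv k\ell \bmod c}\left(\frac yc\right)\e_c(2y).
$$
Write $\ell=\ell_0z^2$, where $\ell_0$ is $1$ or a fixed quadratic non-residue, and put $y=zv$. Then
$$
|\widehat w(\ell q/c)|=\frac N{c^{1/2}}\Bigl|\sum_{v\in\cB}b_v\e_c(2zv)\Bigr|,
$$
where the coefficients $b_v\ll1$ do not depend on $z$, and $\cB$ is the set of $v\in\Z_c^*$ with $\overline{\ell_0}v^2\equiv k\pmod c$ for some $|k|\le c/(8N)$. This is a root set of length $c/N$ modulo $c$. Summing over both values of $\ell_0$ and all $z\in\Z_c$ proves~\eqref{eq:level} in this case too.

Finally, $c\le q\le N^2$ implies $c\ge(c/N)^2$, so $Z_c(c/N)\le(c/N)^2\Delta(q/N)$. By~\eqref{eq:level}, the moduli $c\ge p^2$ contribute
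$$
\ll \frac1q\sum_{c\mid q}cN^2\Delta(q/N)\ll N^2\Delta(q/N)
$$
to the energy.
\end{proof}

\subsection{Concluding the proof}
Let $R\ge2$ and $q\ge N^2$. If $N\le pR$, then $Z_q(N)\ll pRN^2$ by~\eqref{eq:mono}. Otherwise choose a power $q'$ of $p$ with
$$
N^2/(pR)<q'\le N^2/R.
$$
Then $q'\mid q$ and $p<N<q'$, so~\eqref{eq:mono} and Lemma~\ref{lem:dualp} give
$$
Z_q(N)\le Z_{q'}(N)\ll N^2\bigl(pR+\Delta(N/R)\bigr).
$$
As $\Delta$ is non-decreasing, there is an absolute constant $C\ge2$ such that
$$
\Delta(N)\le C\bigl(pR+\Delta(N/R)\bigr)\qquad\text{for all}\ N\ge1.
$$
Iterating, we get $\Delta(N)\le2pR\,C^{1+\log N/\log R}$. Given $\varepsilon\in(0,1)$, we take $R=C^{1/\varepsilon}$ and conclude that $\Delta(N)\ll pN^\varepsilon$.

This proves Theorem~\ref{thm:energy}(iii) when $q\ge N^2$. When $q<N^2$, it follows from~\eqref{eq:mono} if $N\le p$, and from Lemma~\ref{lem:dualp} if $N>p$. Theorem~\ref{thm:power} is proved.

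\end{document}
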